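\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb R^{N\times n}}
\newcommand{\WW}{\mathrm W}
\newcommand{\LL}{\mathrm L}
\newcommand{\CC}{\mathrm C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Sharp higher integrability for minimizers of autonomous convex variational integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

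\begin{abstract}
We prove higher integrability of the gradient, with an explicit exponent, for vectorial local minimizers of $\int F(Dv)$, where $F$ is strongly $p$--convex with $q$--growth and $\frac1p-\frac1q<\frac1{n-1}$. Examples show that the bound $\frac1{n-1}$ is optimal. For $p\le2$ the exponent is optimal for every $q$, except possibly at the one value where it jumps. For $p>2$ it is optimal near the upper end of the range of $q$. In particular, for $p=2$ and $n\ge3$ minimizers are of class $\WW^{2,2}_{\loc}$ if $q<2+4(n-1)/(n-2)^2$, and need not be if $q$ exceeds this number. Some higher integrability persists in the whole range when $F$ is merely convex.
\end{abstract}

\section{Introduction and Statement of Results}

This paper is about the best exponent of integrability for the gradients of minimizers of
\[
\mathfrak F(v,O)=\int_O F(Dv(x))\,\mathrm dx ,
\]
where $v\colon\Omega\to\R^N$, $\Omega\subset\R^n$ is open and $n\ge2$. The integrand $F\colon\M\to\R$ is of class $\CC^1$, and for some $1<p\le q<\infty$, $L,\ell>0$ and $\mu\ge0$ it satisfies
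\begin{gather}
F(\xi)\le L(1+|\xi|^q),\tag{H1}\\
\xi\mapsto F(\xi)-\ell(\mu^2+|\xi|^2)^{p/2}\quad\text{is convex}.\tag{H2}
\end{gather}
Such an integrand is convex and has $(p,q)$ growth:
\begin{equation}\label{pq}
c|\xi|^p-C\le F(\xi)\le L(1+|\xi|^q).
\end{equation}
We assume no upper bound on $F''$ and no doubling condition. We write $V(\xi)=(\mu^2+|\xi|^2)^{(p-2)/4}\xi$.

\begin{definition}
A map $u\in\WW^{1,p}_{\loc}(\Omega,\R^N)$ with $F(Du)\in\LL^1_{\loc}(\Omega)$ is a local $F$--minimizer if $\mathfrak F(u,O)\le\mathfrak F(v,O)$ for all open $O\Subset\Omega$ and all $v\in u+\WW^{1,p}_0(O,\R^N)$.
\end{definition}

The regularity theory under \eqref{pq} originates in the work of Marcellini, see \cite{Ma}. Put
\[
p_\sharp=\frac{(n-1)p}{n-1-p}\quad\text{if }p<n-1,\qquad p_\sharp=\infty\quad\text{otherwise}.
\]
Scalar minimizers can be unbounded when $q>p_\sharp$ \cite{Gi,Ma}, and Hirsch and Sch\"affner \cite{HS} showed that this is the exact threshold for boundedness.

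The closest result to ours is due to Carozza, Kristensen and Passarelli di Napoli \cite[Theorem 1]{CKP}. They assume (H1), (H2) with $\mu=0$, a boundary datum in $\WW^{1,q}$, and $q<p^*$, the Sobolev exponent in dimension $n$. They prove that $u\in\WW^{1,q}_{\loc}$ if $q<\frac{np}{n-1}$, and that otherwise $u\in\WW^{1,r}_{\loc}$ for
\[
r<\bar p=\frac{np}{n-p'\bigl(1-n(\frac1p-\frac1q)\bigr)} .
\]
Their second theorem concerns the inclusion $V(Du)\in\WW^{1,2}_{\loc}$ for $q<\frac{np}{n-1}$. Wider ranges for this inclusion are known for $p\ge2$ under upper bounds on $F''$. Sch\"affner \cite{Sc}, improving on \cite{ELM}, obtains $q<\frac{n+1}{n-1}p$ for $n\ge3$ when $|F''(\xi)|\le C(1+|\xi|)^{q-2}$. De Filippis, Koch and Kristensen \cite{DKK} obtain $(n-3)q<(n-1)p$ under their Legendre condition, which bounds $F''$ by a power of $|F'|$.

One might therefore expect that $Du\in\LL^{np/(n-2)}_{\loc}$ for all $q<p_\sharp$. Under (H1), (H2) this is false. The answer is governed by the polynomial
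\[
Q(s)=(q-p)\,s\,\bigl(n-2-(p-1)s\bigr)-(n-1).
\]
We have $Q(\frac{n-1}p)<0$ exactly when $q<p_\sharp$. Moreover $Q<0$ on all of $[0,\frac{n-1}p]$ exactly when $q<q_c$, where $q_c=\infty$ for $n=2$, and for $n\ge3$
\[
q_c=p+\frac{4(n-1)(p-1)}{(n-2)^2}\quad\text{if }p>2-\tfrac2n,\qquad q_c=p_\sharp\quad\text{if }p\le2-\tfrac2n .
\]
In the first case $q_c<p_\sharp$. For $q_c\le q<p_\sharp$ the larger root of $Q$,
\[
\bar s=\frac1{2(p-1)}\Bigl(n-2+\sqrt{(n-2)^2-\tfrac{4(n-1)(p-1)}{q-p}}\,\Bigr),
\]
lies in $(0,\frac{n-1}p)$. Define
\[
\beta_1=\begin{cases}2&\text{if }q<q_c,\\ \min\{2,\,n-1-p\bar s\}&\text{if }q_c\le q<p_\sharp,\\ 0&\text{if }q\ge p_\sharp .\end{cases}
\]
A second number $\beta_2$ matters only for $p>2$. We put $\beta_2=2$ if $p\le2$, and $\beta_2=p'$ if $p>2$ and $\mu=0$. If $p>2$ and $\mu>0$, then $\beta_2$ is the least $\beta\in[p',2]$ with
\begin{equation}\label{beta2}
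(q-p)(\beta-1)(n-1-\beta)\ge p\beta ,
\end{equation}
and $\beta_2=2$ if there is no such $\beta$.

\begin{theorem}\label{th1}
Let $F$ be $\CC^1$ and satisfy (H1), (H2) with $1<p\le q<p_\sharp$. Then every local $F$--minimizer $u$ belongs to $\WW^{1,r}_{\loc}(\Omega,\R^N)$ for all
\[
r<\hat p:=\frac{np}{n-\min\{\beta_1,\beta_2\}}\in(p,\infty].
\]
Furthermore $V(Du)\in\WW^{1,2}_{\loc}$ if $q<q_c$ and either $p\le2$, or $\beta_2=2$ and $(n-3)q<(n-1)p$.
\end{theorem}

The exponent $\hat p$ is strictly larger than the one in \cite[Theorem 1]{CKP} wherever that theorem applies (Remark \ref{compare}). The next result is the converse.

\begin{theorem}\label{th2}
Let $n\ge3$, $1<p\le q<\infty$, $q\ne q_c$, $\mu\ge0$ and $r>\frac{np}{n-\beta_1}$. There exist $N$, a $\CC^1$ integrand $F\colon\M\to\R$ satisfying (H1), (H2), and a local $F$--minimizer on the unit ball that does not belong to $\WW^{1,r}_{\loc}$.
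\end{theorem}

Thus $\hat p$ is optimal whenever $\beta_1\le\beta_2$ and $q\ne q_c$. For $p\le2$ and $q>q_c$ we have $\beta_1\le1$, and the two theorems combine as follows.

\begin{corollary}\label{cor}
Let $n\ge3$ and $1<p\le2$. The supremum of the exponents $r$ such that, for all $N$ and all $\CC^1$ integrands with (H1), (H2), every local minimizer is in $\WW^{1,r}_{\loc}$, equals
\[
\frac{np}{n-2}\ \text{ if }q<q_c,\qquad \frac{np}{1+p\bar s}\ \text{ if }q_c<q<p_\sharp,\qquad p\ \text{ if }q\ge p_\sharp,\ q\neq q_c .
\]
The inclusion $V(Du)\in\WW^{1,2}_{\loc}$ holds for $q<q_c$ and can fail for every $q>q_c$.
\end{corollary}

For example, let $n=3$ and $p=2$. The optimal exponent is $6$ for $q<10$, and $6/\bigl(2+\sqrt{(q-10)/(q-2)}\bigr)$ for $q>10$. The result of \cite{CKP} covers $q<6$, with $\bar p=3q/(2q-3)$ for $q\ge3$.

For $p>2$ and $n\ge3$ we have $\beta_1\le\beta_2$ for all $q$ close enough to $p_\sharp$, that is, for all large $q$ if $p\ge n-1$. If $\mu>0$ we also have $\beta_2=2$ for $q\le\frac{np}{n-2}$, and for $q\le\frac{n-1}{n-3}p$ when $n\ge5$. We do not determine the optimal exponent when $\beta_2<\beta_1$ or when $q=q_c$. In Theorem \ref{th2} the dimension $N$ depends on $r$, and the boundary values are not claimed to be of class $\WW^{1,q}$.

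Finally, (H2) is not needed for a qualitative gain. By Theorem \ref{th2} the following statement fails for every $q>p_\sharp$.

\begin{theorem}\label{th3}
Let $F$ be convex and $\CC^1$ and satisfy \eqref{pq} with $1<p\le q<p_\sharp$. Then every local $F$--minimizer satisfies $F(Du)\in\LL^{1+\varepsilon}_{\loc}(\Omega)$ for all $0<\varepsilon<\frac{q'}{np'}\bigl(1-(n-1)(\frac1p-\frac1q)\bigr)$.
\end{theorem}

As in \cite{CKP}, the proof of Theorem \ref{th1} iterates a finite difference estimate in which the stress $\sigma=F'(Du)$ is controlled by duality. The use of adapted cut--off functions and of the Sobolev inequality on spheres comes from Bella and Sch\"affner \cite{BS}, and was combined with duality in \cite{DKK}. The additional observation is that $\langle\sigma(x)-\sigma(y),Du(x)-Du(y)\rangle$ controls $|\sigma(x)|^{q'}$ as soon as $|Du(y)|$ is moderate. Hence the integrability of the stress improves during the iteration too.

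The examples are singular along lines, like those of \cite{Gi,Ma}. We follow \v Sver\'ak and Yan \cite{SY} in using null Lagrangians and in obtaining $F$ by convex extension from the range of $Du$. Their new feature is that the stress concentrates on much thinner tubes than the gradient does.

\section{Preliminaries}

Throughout, $m=n-1$ and $\gamma=\frac1p-\frac1q$, so that $q<p_\sharp$ means $m\gamma<1$. Positive constants $c,C$ may change from line to line, and $\lesssim$, $\approx$ denote inequalities up to such constants. We write $B_R=B(0,R)$, $B=B_1$ and $\Delta_hw=w(\cdot+h)-w$. A matrix field is \emph{solenoidal} if its rows are divergence free in the sense of distributions.

For a $\CC^1$ function $\Phi$ put
\[
\cR_\Phi(\xi,\eta)=\Phi(\eta)-\Phi(\xi)-\langle\Phi'(\xi),\eta-\xi\rangle ,
\]
and write $\cR_k$ when $\Phi=|\cdot|^k/k$. For $\Phi=(\mu^2+|\cdot|^2)^{p/2}$ we have the standard equivalences
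\begin{equation}\label{V}
\cR_\Phi(\xi,\eta)\approx|V(\xi)-V(\eta)|^2\approx(\mu+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
\end{equation}
If $F$ is convex and $\CC^1$ with \eqref{pq}, its polar satisfies $F^*(\zeta)\ge c|\zeta|^{q'}-C$. By Young's inequality,
\begin{equation}\label{dual}
\cR_F(\xi,\eta)=F(\eta)+F^*(F'(\xi))-\langle F'(\xi),\eta\rangle\ge c|F'(\xi)|^{q'}-C(1+|\eta|^q).
\end{equation}
Under (H2) also $\cR_F(\xi,\eta)\ge c|V(\xi)-V(\eta)|^2$.

We use two embeddings (see \cite{Ta}). First, $\WW^{1,p}(\partial B)\subset\LL^q(\partial B)$ if $m\gamma<1$. Second, if $0<\beta<2$ and $w\in\LL^2_{\loc}$ satisfies $\int|\Delta_hw|^2\le C|h|^\beta$ locally, then $w\in\LL^r_{\loc}$ for all $r<\frac{2n}{n-\beta}$.

Given $R\ge\frac12$ and $\rho>0$ with $R+7\rho<1$, let $\cZ$ be a maximal $\rho$--separated subset of $\partial B_R$. For a function $w$ on $B$ and a function $X\ge0$ on $\cZ$ put
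\[
[w]_k(z)=\Bigl(\fint_{B(z,5\rho)}|w|^k\Bigr)^{1/k},\qquad \|X\|_k=\Bigl(\rho^m\sum_{z\in\cZ}X(z)^k\Bigr)^{1/k}.
\]
The balls $B(z,5\rho)$ have bounded overlap and $\rho^m\#\cZ\le C$. Together with H\"older's inequality and the inclusions between sequence spaces, this gives
\begin{equation}\label{holder}
\|[w]_k\|_k^k\le\frac C\rho\int_{\{||x|-R|<5\rho\}}|w|^k,\qquad
\Bigl\|\prod_iX_i\Bigr\|_1\le C\rho^{-m(\sum_i1/k_i-1)_+}\prod_i\|X_i\|_{k_i}.
\end{equation}

\begin{lemma}\label{level}
Let $\kappa,\beta>0$ and $\theta\ge0$ with $\kappa\theta<\beta$, and let $\rho\le t_0\le1$ be dyadic. Suppose that on a space of measure at most $C$ nonnegative functions $X,D_t$ satisfy
\[
X\le C\rho^{-\kappa},\qquad X\le C(t^{-\kappa}+D_t),\qquad \int D_t\le Ct^\beta
\]
for all dyadic $t\in[\rho,t_0]$. Then $\int X^{1+\theta}$ is bounded independently of $\rho$.
\end{lemma}

\begin{proof}
On $\{2Ct^{-\kappa}<X\le2C(t/2)^{-\kappa}\}$ we have $X\le2CD_t$, so this set contributes at most a constant times $t^{\beta-\kappa\theta}$. These sets cover $\{X>2Ct_0^{-\kappa}\}$.
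\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We assume $m\gamma<1$. The first step is an estimate for arbitrary solenoidal fields.

\begin{proposition}\label{flux}
Let $v\in\WW^{1,q}_{\loc}(B,\R^N)$, let $\sigma\in\LL^{q'}_{\loc}(B,\M)$ be solenoidal, and put $O_k(z)=[Dv-(Dv)_{B(z,5\rho)}]_k(z)$. For $|h|\le\rho$ there is a Lipschitz function $\eta$ with $1_{B_R}\le\eta\le1_{B_{R+3\rho}}$ such that
\[
\Bigl|\int\eta\langle\Delta_h\sigma,\Delta_hDv\rangle\Bigr|
\le C\rho\,\Bigl\|\,[(|\sigma|-\lambda)_+]_{q'}\,O_p+[\min\{|\sigma|,\lambda\}]_{k'}\,O_k\Bigr\|_1
\]
for all $k\in(1,p]$ and all choices of numbers $\lambda=\lambda(z)\ge0$.
\end{proposition}

\begin{proof}
Let $w_1$ be the mollification of $\Delta_hv$ at scale $\rho$, and let $w_2=\Delta_hv-w_1$. Since $\Delta_h$ annihilates constants, for $1\le k\le p$ we have
\[
\sup_{B(z,3\rho)}|Dw_1|^k+\fint_{B(z,3\rho)}\bigl(|Dw_2|^k+|w_2/\rho|^k\bigr)\le CO_k(z)^k .
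\]
By Fubini's theorem and the Sobolev inequality on spheres, there is a set $T_z\subset(2\rho,3\rho)$ with $|T_z|\ge\rho/2$ such that $\fint_{\partial B(z,t)}|w_2/\rho|^q\le CO_p(z)^q$ for $t\in T_z$. Put
\[
\eta_z(x)=\frac{|T_z\cap(|x-z|,\infty)|}{|T_z|},\qquad \eta=\max\bigl\{1_{B_R},\max_z\eta_z\bigr\}.
\]
As $\max_z\eta_z=1$ near $\partial B_R$, the function $\eta$ is Lipschitz and $|D\eta|\le\sum_z|D\eta_z|$. The functions $\Upsilon_z=(|w_2|+\rho|Dw_1|)|D\eta_z|$ vanish outside $B(z,3\rho)$ and satisfy $[\Upsilon_z]_q(z)\le CO_p(z)$ and $[\Upsilon_z]_k(z)\le CO_k(z)$.

The field $\bar\sigma=\int_0^1\sigma(\cdot+th)\,\mathrm dt$ is solenoidal, and $\Delta_h\sigma=(h\cdot D)\bar\sigma$. Integration by parts gives
\begin{align*}
\int\eta\langle\Delta_h\sigma,Dw_1\rangle&=\int\langle\bar\sigma,(Dw_1\,h)\otimes D\eta-(h\cdot D\eta)Dw_1\rangle,\\
\int\eta\langle\Delta_h\sigma,Dw_2\rangle&=-\int\langle\Delta_h\sigma,w_2\otimes D\eta\rangle .
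\end{align*}
Both are bounded in modulus by $C\sum_z\sup_{0\le t\le1}\int|\sigma(x+th)|\Upsilon_z(x)\,\mathrm dx$. Split $|\sigma|$ at height $\lambda(z)$ and apply H\"older's inequality.
\end{proof}

Next we regularize the problem, in the manner of \cite{ELM}. Until further notice $F$ is only convex and $\CC^1$ with \eqref{pq}. After rescaling, $B\Subset\Omega$. Let $\tilde u_j\to u$ be mollifications, choose $\varepsilon_j\in(0,1)$ with $\varepsilon_j\int_B|D\tilde u_j|^q\to0$, and put $F_j=F+\varepsilon_j|\cdot|^q$. Let $u_j$ minimize $\int_BF_j(Dv)$ in $\tilde u_j+\WW^{1,q}_0$. Then $\sigma_j=F_j'(Du_j)\in\LL^{q'}$ is solenoidal. All constants below may depend on $u$, but not on $j$ or $\rho$.

Jensen's inequality gives $\limsup\int_BF_j(D\tilde u_j)\le\int_BF(Du)$. So $(u_j)$ is bounded in $\WW^{1,p}$, and its weak limits lie in $u+\WW^{1,p}_0$. Lower semicontinuity and the minimality of $u$ give $\liminf\int_BF_j(Du_j)\ge\int_BF(Du)$. Hence
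\begin{equation}\label{omega}
\omega_j:=\int_B\cR_{F_j}(Du_j,D\tilde u_j)=\int_B\bigl(F_j(D\tilde u_j)-F_j(Du_j)\bigr)\to0 .
\end{equation}

The fields $\sigma_j$ are bounded in $\LL^{q'}(B_{R_1})$ for every $R_1\in[\frac12,1)$. Indeed, $\|u_j\|_{\LL^q(\partial B_R)}\le C$ for $R$ in a subset of $(R_1,1)$ of half its measure. For almost all these $R$, the function $\Psi(R)=\int_{B_R}|\sigma_j|^{q'}$ satisfies
\[
c\Psi(R)-C\le\int_{B_R}\langle\sigma_j,Du_j\rangle=\int_{\partial B_R}\langle\sigma_j,u_j\otimes\tfrac xR\rangle\le C\Psi'(R)^{1/q'}.
\]
If $\Psi(R_1)$ is large, then $-(\Psi^{1-q'})'\ge c$ on that subset, and integration gives $\Psi(R_1)^{1-q'}\ge c$.

Consequently, for small $\rho$ and for $v=u_j$ or $v=\tilde u_j$, there is $R\in(R_1,\frac{1+R_1}2)$ with $\|[\sigma_j]_{q'}\|_{q'}+\|O_p\|_p\le C$. Proposition \ref{flux} with $\lambda=0$ and \eqref{holder} yield
\begin{equation}\label{start}
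\Bigl|\int\eta\langle\Delta_h\sigma_j,\Delta_hDv\rangle\Bigr|\le C\rho^{1-m\gamma}\qquad(|h|\le\rho).
\end{equation}

For the rest of this section we assume (H2) and take $v=u_j$. By \eqref{omega}, $V(Du_j)\to V(Du)$ in $\LL^2(B)$. Put
\[
d_t(x)=\fint_{B(x,t)}\langle\sigma_j(x)-\sigma_j(y),Du_j(x)-Du_j(y)\rangle\,\mathrm dy .
\]
The integrand is at least $\cR_{F_j}(Du_j(x),Du_j(y))\ge0$. Let $\beta^*$ be the supremum of all $\beta\le2$ such that, for each $R<1$, $\sup_j\int_{B_R}d_t=O(t^\beta)$ as $t\to0$ through dyadic values. By \eqref{start}, $\beta^*\ge1-m\gamma>0$.

We record two local consequences of the definition of $d_t$. Dividing the segment from $x$ to $y$ into ten equal parts shows that
\begin{equation}\label{osc}
\fint_{B(z,5t)}\fint_{B(z,5t)}|V(Du_j(x))-V(Du_j(y))|^2\le C\fint_{B(z,5t)}d_t .
\end{equation}
Let $K_t(z)=1+(\fint_{B(z,5t)}|Du_j|^p)^{1/p}$. If $x\in B(z,5t)$, then $|Du_j|\le CK_t(z)$ on a subset of $B(x,t)\cap B(z,5t)$ of measure at least $ct^n$. So \eqref{dual} and \eqref{V} give
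\begin{equation}\label{point}
|\sigma_j|\le C_1\bigl(K_t(z)^{q-1}+d_t^{1/q'}\bigr),\qquad |Du_j|^p\le C\bigl(K_t(z)^p+d_t\bigr)\qquad\text{on }B(z,5t).
\end{equation}
On $\cZ$ we abbreviate $K=K_\rho$, $S=[\sigma_j]_{q'}$ and $E=[d_\rho]_1$. On $B(z,5\rho)$ we put $\sigma^\flat=\min\{|\sigma_j|,C_1K(z)^{q-1}\}$.

\begin{lemma}\label{shell}
Let $0<\beta<\beta^*$, $a\ge p$, $a(m-\beta)<pm$ and $b=\frac{a+q-p}{q-1}$. Let $\frac12\le R_1<R_2<1$. For each $j$ there is a set $\cG\subset(R_1,R_2)$ with $|\cG|\ge\frac12(R_2-R_1)$ such that
\[
\|E\|_1\le C\rho^\beta,\qquad \|K\|_a+\|S\|_b+\|[\sigma^\flat]_b\|_b\le C
\]
for all $R\in\cG$ and all dyadic $\rho\le t_0$, where $t_0>0$ is independent of $j$.
\end{lemma}

\begin{proof}
Choose $s>0$ with $(m-\beta)/p\le s<m/a$. For a small dyadic $t_0$, the dyadic sum $\mathfrak d=\sum_{t\le t_0}t^{-\beta}d_t$ has bounded integral over $B_{R_2+5t_0}$. The weak type maximal inequality in the radial variable gives a set $\cG$ of the required measure such that
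\[
\int_{\{||x|-R|<5t\}}\mathfrak d\le Ct\qquad(R\in\cG,\ t\le t_0).
\]
For dyadic $t\in[\rho,t_0]$ and $z\in\cZ$ it follows that
\[
\|[d_t]_1\|_1\le Ct^\beta,\qquad\fint_{B(z,5t)}d_t\le Ct^{\beta-m}\le Ct^{-ps}.
\]
Using \eqref{osc} and telescoping the means of $V(Du_j)$ from scale $t_0$ down to scale $t$, we get $K_t(z)\le Ct^{-s}$. Thus \eqref{point} implies
\[
|\sigma_j|^{q'}\le C(t^{-qs}+d_t),\qquad|Du_j|^p\le C(t^{-ps}+d_t)\qquad\text{on }B(z,5\rho).
\]
In particular $K^p\le C\rho^{-ps}$ and $S^{q'}+(\sigma^\flat)^{q'}\le C\rho^{-qs}$.

Apply Lemma \ref{level} to $K^p$ with $(\kappa,\theta)=(ps,\frac{a-p}p)$, and to $S^{q'}$ and $(\sigma^\flat)^{q'}$ with $(\kappa,\theta)=(qs,\frac{a-p}q)$. In the last case the space is the disjoint union of the balls $B(z,5\rho)$, each with mass $\rho^m$. The lemma applies because $(a-p)s<m-ps\le\beta$, and it gives the claim because $b=q'(1+\frac{a-p}q)$.
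\end{proof}

The polynomial $Q$ enters through the following identity. If $s>0$, $\beta=m-ps$, $a=m/s$ and $b=\frac{a+q-p}{q-1}$, then
\begin{equation}\label{ident}
1+m\Bigl(1-\frac1a-\frac1b\Bigr)=\beta-\frac{Q(s)}{m+(q-p)s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}: Conclusion]
\emph{Step 1: $\beta^*\ge\min\{\beta_1,p'\}$.} Suppose not. By \eqref{osc}, \eqref{V} and H\"older's inequality,
\[
O_p\le CE^{1/p}\quad(p\ge2),\qquad O_p\le CK^{1-p/2}E^{1/2}\quad(p\le2).
\]
Proposition \ref{flux} with $\lambda=0$, Lemma \ref{shell} and \eqref{holder} give $\int_{B_{R_1}}d_\rho\le C\rho\|SO_p\|_1\le C\rho^T$, where
\begin{equation}\label{T}
T=\begin{cases}1+\frac\beta p-m\bigl(\frac1b+\frac1p-1\bigr)_+&(p\ge2),\\[2pt]
1+\frac\beta2-m\bigl(\frac1b+\frac{2-p}{2a}-\frac12\bigr)_+&(p\le2).\end{cases}
\end{equation}
If $\beta^*<m$, put $s=(m-\beta^*)/p$ and let $\beta\to\beta^*$, $a\to m/s$. In both cases $T$ tends to
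\[
\min\Bigl\{1+\frac{\beta^*}{\max\{2,p\}},\ \beta^*-\frac{Q(s)}{m+(q-p)s}\Bigr\},
\]
by \eqref{ident}. The first number exceeds $\beta^*$ because $\beta^*<\min\{2,p'\}$. The second does because $\beta^*<\beta_1$ forces $Q(s)<0$. If $\beta^*\ge m$, we let $a\to\infty$ and only the first number occurs. Either way we contradict the definition of $\beta^*$.

\emph{Step 2: $\beta^*\ge\min\{\beta_1,\beta_2\}$.} It remains to exclude the case $p>2$, $\mu>0$, $p'\le\beta^*<\beta_2$. Let $2\le k\le p$, and let $V(\xi_z)$ be the mean of $V(Du_j)$ over $B(z,5\rho)$. By \eqref{osc} and \eqref{V},
\[
(\mu+|\xi_z|)^{p-k}[Du_j-\xi_z]_k^k+[Du_j-\xi_z]_p^p\le CE .
\]
Since $K\le1+|\xi_z|+[Du_j-\xi_z]_p$ and $\mu>0$, we obtain $K^{p-k}O_k^k\le CE$. Take $a=p+(k'-1)(q-p)$, so that $b=k'-\frac{(p-k)(k'-1)}{q-1}$. As $\sigma^\flat\le C_1K^{q-1}$,
\[
[\sigma^\flat]_{k'}O_k\le C[\sigma^\flat]_b^{b/k'}E^{1/k}.
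\]
With $\lambda=C_1K^{q-1}$, \eqref{point} gives $[(|\sigma_j|-\lambda)_+]_{q'}O_p\le CE^{1+\gamma}$. Hence Proposition \ref{flux}, Lemma \ref{shell} and \eqref{holder} yield, for $R\in\cG$,
\begin{equation}\label{II}
\int_{B_R}d_\rho\le C\rho\|E\|_1^{1/k}+C\rho^{1-m\gamma+\beta}.
\end{equation}
This requires $a(m-\beta)<pm$, that is, $(q-p)(k'-1)(m-\beta)<p\beta$. Since \eqref{beta2} fails at $\beta^*$, the requirement holds for some $k'\in(\beta^*,2]$ and all $\beta$ close to $\beta^*$. For such $\beta$ both $1+\beta/k$ and $1-m\gamma+\beta$ exceed $\beta^*$, a contradiction.

Letting $j\to\infty$, we find for $\beta<\min\{\beta_1,\beta_2\}$ and small dyadic $\rho$ that
\begin{equation}\label{nik}
\int_{B_{R_1}}\fint_{B(x,\rho)}|V(Du(x))-V(Du(y))|^2\,\mathrm dy\,\mathrm dx\le C\rho^\beta .
\end{equation}
For $\rho/2<|h|\le\rho$, compare both $x$ and $x+h$ with the points of $B(x,\rho)\cap B(x+h,\rho)$. This gives $\int|\Delta_hV(Du)|^2\le C|h|^\beta$ locally, and the first assertion follows by embedding.

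\emph{Step 3: the endpoint.} Under the hypotheses of the second assertion $\beta^*=2$. We claim that, for suitable $\beta$ and $a$ in Lemma \ref{shell},
\begin{equation}\label{end}
\int_{B_R}d_\rho\le C\rho\|E\|_1^{1/2}+C\rho^2\qquad(R\in\cG).
\end{equation}
For $p>2$ this is \eqref{II} with $k=2$ and $\beta$ close to $2$, which is allowed because $(q-p)(m-2)<2p$. For $p\le2$ it follows from $\|SK^{1-p/2}\|_2\le C$, which holds once the bracket in the second line of \eqref{T} is negative. If $m\le2$, it suffices to take $a$ large. If $m>2$, the bracket is negative at $\beta=2$, $a=pm/(m-2)$, by \eqref{ident} and $q<q_c$, and hence also nearby.

Put $\Psi(R)=\rho^{-2}\int_{B_R}d_\rho$ and $\Lambda=\Psi(R_1)$. If $\Lambda$ exceeds a fixed constant, \eqref{end} and \eqref{holder} give
\[
\Psi(R)^2\le C\rho^{-1}\bigl(\Psi(R+5\rho)-\Psi(R-5\rho)\bigr)\qquad(R\in\cG).
\]
Let $I_l$, $l\ge0$, be the subinterval of $(R_1,R_2)$ where $2^l\Lambda\le\Psi<2^{l+1}\Lambda$. Integrating over the points of $\cG\cap I_l$ at distance more than $5\rho$ from the ends of $I_l$, we get $|\cG\cap I_l|\le10\rho+C2^{-l}/\Lambda$. Since $\Psi\le C\rho^{-2}$, at most $C|\log\rho|$ of these intervals are nonempty. So $|\cG|\le C\rho|\log\rho|+C/\Lambda$, and $\Lambda\le C$ for small $\rho$. Thus \eqref{nik} holds with $\beta=2$, and $V(Du)\in\WW^{1,2}_{\loc}$.
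\end{proof}

\begin{remark}\label{compare}
At $s=\bar s$, \eqref{ident} and $b\ge q'$ give $\beta\ge1-m\gamma+\beta/p$. Hence
\[
\min\{\beta_1,\beta_2\}\ge\min\{2,\,p'(1-(n-1)\gamma)\}.
\]
If $q<\frac{np}{n-1}$, the right--hand side exceeds $1$, so $\hat p>\frac{np}{n-1}>q$. If $\frac{np}{n-1}\le q<p^*$, it exceeds $p'(1-n\gamma)$, so $\hat p>\bar p$.
\end{remark}

\section{Proof of Theorem \ref{th2}}

We first construct the minimizer, its stress and its energy density, and then the integrand. Let $\Sigma$ be either $\{0\}$ or the union of the first three coordinate axes, and let $X=\overline B\setminus\Sigma$.

\begin{definition}
A block is a triple $(u,\sigma,f)$ of smooth maps on $X$, with values in $\R^N$, $\M$ and $\R$ for some $N$, such that $u\in\WW^{1,p}(B)$, $\sigma$ and $f$ are integrable, $\sigma$ is solenoidal in $B$, and
\begin{equation}\label{max}
\sum_{l,i}\mathcal M(\sigma_{li}1_B)\,|D_iu_l|\in\LL^1(B),
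\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Its excess is
\[
\cE(x,y)=f(y)-f(x)-\langle\sigma(x),Du(y)-Du(x)\rangle\qquad(x,y\in X).
\]
\end{definition}

Blocks are added by listing their components together and adding the functions $f$. The excesses then add. We fix $y_0\in X$ and note that $g:=\langle\sigma,Du\rangle-f$ satisfies
\begin{equation}\label{g}
|g(x)-\cE(x,y_0)|\le C(1+|\sigma(x)|).
\end{equation}

\begin{lemma}\label{real}
Consider a block such that $Du$ is injective on $X$, $|Du|\ge1$, $|Du|\to\infty$ at $\Sigma$, and
\begin{equation}\label{hyp}
\cE(x,y)\ge c\,\cR_p(Du(x),Du(y)),\qquad\cE(x,y_0)\ge c|\sigma(x)|^{q'}-C .
\end{equation}
Then, for any $\mu\ge0$, $u$ is a local $F$--minimizer on $B$ for a $\CC^1$ integrand $F$ satisfying (H1), (H2).
\end{lemma}

\begin{proof}
By \eqref{g} and \eqref{hyp}, $g\ge c(|\sigma|^{q'}+|Du|^p)-C$. Let $\Phi=(\mu^2+|\cdot|^2)^{p/2}$. Since $|Du|\ge1$, for small $\ell$ we have $\cE(x,y)\ge3\ell\cR_\Phi(Du(x),Du(y))$. Define
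\[
F_0(\xi)=\sup_{x\in X}\bigl\{\langle\sigma(x),\xi\rangle-g(x)+2\ell\cR_\Phi(Du(x),\xi)\bigr\}.
\]
Then $F_0-2\ell\Phi$ is a supremum of affine functions. For small $\ell$ the expression in braces is at most $C(1+|\xi|^q)-c|Du(x)|^p$. So $F_0$ satisfies (H1), and locally in $\xi$ the supremum is a maximum over a compact subset of $X$. At $\xi=Du(y)$ it equals $f(y)$ and is attained only at $x=y$. Hence $F_0$ is differentiable there, with derivative $\sigma(y)$.

To get a $\CC^1$ integrand we take a convex envelope, as in \cite{AM}. The set $\mathcal K=Du(X)$ is closed, and $H_0=F_0-\ell\Phi$ is convex and superlinear. By a partition of unity choose $H_1$, smooth off $\mathcal K$, with
\[
H_0\le H_1\le H_0+\min\{1,\operatorname{dist}(\cdot,\mathcal K)^2\}.
\]
Then $H_1$ is differentiable everywhere, and its convex envelope $H$ lies between $H_0$ and $H_1$. The envelope is $\CC^1$ (compare \cite{KK}). Indeed, by superlinearity $H(\xi)=\sum\lambda_iH_1(\xi_i)$ for a convex combination $\xi=\sum\lambda_i\xi_i$, and $H(\xi+\cdot)\le\sum\lambda_iH_1(\xi_i+\cdot)$. Thus $F=H+\ell\Phi$ is $\CC^1$, satisfies (H1), (H2), and has $F(Du)=f$, $F'(Du)=\sigma$ and $F^*(\sigma)=g$.

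Let $O\Subset B$ and $v\in u+\WW^{1,p}_0(O)$, and let $\sigma_\delta,g_\delta$ be standard mollifications. The field $\sigma_\delta$ is smooth and solenoidal, and $F^*(\sigma_\delta)\le g_\delta$. Therefore
\[
\int_OF(Dv)\ge\int_O\bigl(\langle\sigma_\delta,Dv\rangle-g_\delta\bigr)=\int_O\bigl(\langle\sigma_\delta,Du\rangle-g_\delta\bigr).
\]
By \eqref{max} and dominated convergence the right--hand side tends to $\int_OF(Du)$.
\end{proof}

\subsection*{A null Lagrangian}

Let $k\ge2$ and $x,y\in\R^k\setminus\{0\}$. Put $\hat x=x/|x|$, $t=\hat x\cdot y$ and $\varrho=|y-t\hat x|$. Call $\zeta(t,\varrho)$ \emph{separated} if it is a polynomial in $t$ whose coefficients are smooth functions of $|y|>0$. Expanding the powers of $t$ gives a finite sum $\zeta=\sum_la_l(\hat x)b_l(y)$. For a smooth function $G=G(|x|)>0$ let $U_l=G\,a_l(\hat x)\,x$, and define
\[
w(y)=\bigl(b_l(y)\,y\bigr)_l,\qquad\sigma[G]=\bigl((\dv U_l)I-(DU_l)^T\bigr)_l .
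\]
The field $\sigma[G]$ is solenoidal as soon as all $U_l\in\WW^{1,1}_{\loc}(\R^k)$. With $\delta=k+|x|G'/G$,
\begin{align*}
\sigma[G](x)^Tw(y)&=(\delta-1)G\zeta\,y-\bigl(y\cdot D_x(G\zeta)\bigr)x\\
&=G\bigl\{(\delta-1)\zeta\,y-\bigl(\varrho^2\zeta_t-t\varrho\zeta_\varrho+(\delta-k)t\zeta\bigr)\hat x\bigr\}.
\end{align*}
Taking the divergence in $y$ we obtain
\begin{equation}\label{null}
\langle\sigma[G](x),Dw(y)\rangle=G\,\cL_\delta\zeta,\qquad
\cL_\delta=(\delta+t\partial_t)(k-1+\varrho\partial_\varrho)-\varrho^2\partial_t^2 .
\end{equation}

\begin{lemma}\label{prof}
(i) Let $0<\delta_0<k$. There is a separated $\zeta$ for which $w$ is odd, smooth on $\R^k$ and supported in the unit ball, and for all $\delta\in[\delta_0,k]$
\[
\cL_\delta\zeta(0)\ge c,\qquad\cL_\delta\zeta\le\cL_\delta\zeta(0)-c\min\{1,|y|^2\}.
\]
(ii) Let $s>0$ and $\delta-s>2$. There is a separated $\zeta$, homogeneous of degree $-s$, with $\cL_\delta\zeta=|y|^{-s}\kappa(\theta)$, where $\cos\theta=t/|y|$, $\kappa(0)=1$ and $\kappa(\theta)\le1-c(1-\cos\theta)$.
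\end{lemma}

\begin{proof}
Let $\chi\in\CC_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. For large $\Lambda$ put
\[
\varphi(\varrho)=\chi(\varrho/\Lambda)\int_0^1e^{-\lambda^2\varrho^2}\lambda^{k-2}\,\mathrm d\lambda,\qquad\psi=(k-1)\varphi+\varrho\varphi' .
\]
Then $\psi=e^{-\varrho^2}$ for $|\varrho|\le\Lambda$, and $|\psi|+|\varrho\psi'|\le C/\Lambda$ for $|\varrho|\ge\Lambda$.

(i) Let $A\in\CC_c^\infty(\R)$ be even and nonincreasing on $[0,\infty)$, with $A(0)=1$ and $A''(0)<0$. For $\zeta_0=A(\nu t)\varphi(\varrho)$ we have
\[
\cL_\delta\zeta_0=\bigl(\delta A(\nu t)+\nu tA'(\nu t)\bigr)\psi(\varrho)-\nu^2\varrho^2A''(\nu t)\varphi(\varrho).
\]
The first term equals $\delta$ at the origin. It is at most $\delta A(\nu t)e^{-\varrho^2}$ for $|\varrho|\le\Lambda$, and at most $\delta_0/2$ elsewhere once $\Lambda$ is large. So it is at most $\delta-c\min\{1,\nu^2t^2+\varrho^2\}$, with $c$ independent of $\nu$. The second term is $O(\nu^2\min\{1,\varrho^2\})$. Hence $\zeta_0$ satisfies the two inequalities for a small fixed $\nu$.

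These inequalities are stable under perturbations that are small in $\CC^4(\R^2)$, even in each variable and supported in a fixed disc. By the Weierstrass theorem we may therefore replace $\zeta_0$ by a radial cut--off function times a polynomial in $(t^2,\varrho^2)$. This function is separated, and its $w$ is odd and smooth. As $\cL_\delta$ commutes with dilations, the support can be scaled into the unit ball.

(ii) Put $\beta=\delta-s$ and $\lambda=\varrho/(\nu t)$. Let $\zeta_0=t^{-s}\varphi(\lambda)$ for $t>0$, and $\zeta_0=0$ otherwise. On the support $|\lambda|\le2\Lambda$, and
\[
|y|^s\cL_\delta\zeta_0=\beta\psi(\lambda)-\lambda\psi'(\lambda)+O(\nu^2\lambda^2).
\]
For $|\lambda|\le\Lambda$ the main term is $(\beta+2\lambda^2)e^{-\lambda^2}\le\beta e^{-(1-2/\beta)\lambda^2}$, and elsewhere it is $O(1/\Lambda)$. Since $\beta>2$, the function $\zeta_0/\beta$ gives a $\kappa$ as required if $\Lambda$ is large and then $\nu$ is small. Finally, approximate the even function $|y|^s\zeta_0$ of $\theta$ in $\CC^4$ by a polynomial in $\cos\theta$, and normalize.
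\end{proof}

For $s>0$ the gradient field $Z(x)=|x|^{-s-1}x$ on $\R^k\setminus\{0\}$ satisfies
\begin{equation}\label{Z}
|Z(x)-Z(y)|\approx\bigl(|Z(x)|+|Z(y)|\bigr)\frac{|x-y|}{|x|+|y|}.
\end{equation}
Call a pair $(x,y)$ \emph{near} if $|y-x|\le|x|/8$, and \emph{far} otherwise. With $W=|Z|^p$, \eqref{V} and \eqref{Z} give
\begin{equation}\label{nearfar}
\cR_p(Z(x),Z(y))\approx\begin{cases}W(x)|x-y|^2/|x|^2&\text{for near pairs},\\ W(x)+W(y)&\text{for far pairs}.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2} when $\beta_1=2$]
Choose $n/r<s<(n-2)/p$. Take $k=n$, $\Sigma=\{0\}$ and $G=|x|^{-(p-1)s}$, so that $\delta-s=n-ps>2$. Let $u$ consist of the map $w$ from Lemma \ref{prof}(ii), with stress $\sigma[G]$, and of a potential of $Z$, with stress zero. Put $f=W/p$. This is a block, since $Du\in\LL^p$ and $\sigma\in\LL^{p'}$. By \eqref{null},
\[
\cE(x,y)=\Bigl(\frac{W(y)}p+\frac{W(x)}{p'}-G(|x|)|y|^{-s}\Bigr)+(1-\kappa(\theta))\,G(|x|)|y|^{-s}.
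\]
The first bracket is nonnegative, and $\cR_p(Z(x),Z(y))$ is the same expression with $\cos\theta$ in place of $\kappa(\theta)$. So $\cE\gtrsim\cR_p(Z(x),Z(y))$. By homogeneity, $|Du|\approx|Z|$, $|Du(x)-Du(y)|\lesssim|Z(x)-Z(y)|$ and $|\sigma|^{p'}\lesssim W$. Hence Lemma \ref{real} applies, and $|Du|\ge|x|^{-s}$ is not in $\LL^r_{\loc}$.
\end{proof}

\subsection*{Singular lines}

From now on $\beta_1<2$, so $q>q_c$. Then $Q>0$ on an interval immediately to the left of $(m-\beta_1)/p$. We can therefore fix $s>0$ with
\[
Q(s)>0,\qquad0<m-ps<2,\qquad s_0:=s+\tfrac1p>\tfrac nr,\qquad s_0\ne1 .
\]
The inequality $Q(s)>0$ is equivalent to $\frac{(q-1)s}{1+(q-p)s/m}>1+(p-1)s$, and it implies $1+(p-1)s<m$. So there are $\alpha\in(ps,m)$ and $\varepsilon\in(0,s)$ such that
\begin{equation}\label{tau}
\tau:=1+(p-1)s+\varepsilon<m,\qquad\tau(1+\varepsilon)\Bigl(1+\frac{(q-p)s}\alpha\Bigr)\le(q-1)s .
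\end{equation}
Let $\Sigma$ be the union of the three axes. For $i=1,2,3$ let $\pi_i$ be the orthogonal projection onto $e_i^\perp$, and put
\[
r_i=|\pi_ix|,\qquad Z_i=r_i^{-s-1}\pi_ix,\qquad Z_0=|x|^{-s_0-1}x,\qquad W_0=|Z_0|^p=|x|^{-ps-1}.
\]
For $j=0,\dots,3$ write $\cD_j(x,y)=\cR_p(Z_j(x),Z_j(y))$. Set also $\pi_0=I$ and $r_0=|x|$. Every row of $Du$ in the blocks below is, for some $j$, a function $\Psi$ of $\pi_jx$ with $|\Psi|+r_j|D\Psi|\lesssim|Z_j|$. By \eqref{Z} these blocks satisfy
\begin{equation}\label{lip}
|Du|\lesssim\sum_{j=0}^3|Z_j|,\qquad|Du(x)-Du(y)|\lesssim\sum_{j=0}^3|Z_j(x)-Z_j(y)| .
\end{equation}

We shall repeatedly use the following device. Suppose a component of $u$ is independent of $x_i$, and a row $\varsigma\in\WW^{1,1}(B)$ is proposed as its stress. The \emph{completed} row
\[
\varsigma-e_i\int_0^{x_i}\dv\varsigma\ \mathrm dx_i
\]
is solenoidal, and the added term changes neither the excess nor $g$ nor \eqref{max}.

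\begin{lemma}\label{line}
For $i=1,2,3$ there is a block that has $Z_i$ among the rows of $Du$ and satisfies
\[
\cE\ge\cD_i,\qquad\cE(x,y_0)\ge c\bigl(|\sigma(x)|+r_i^{-\tau}\bigr)^{q'}-C .
\]
\end{lemma}

\begin{proof}
Until the final completion we work in $e_i^\perp=\R^m$, with $0<|x|,|y|\le1$, $Z=Z_i$ and $W=|x|^{-ps}$. Take $\zeta$ and $w$ from Lemma \ref{prof}(i), in dimension $m$ and with $\delta_0=m-\alpha$. Choose $\rho_0>0$ with $\rho_0^\varepsilon\le\frac12$, and for $k\ge0$ define
\begin{gather*}
\rho_{k+1}=\rho_k^{1+\varepsilon},\qquad M_k=\rho_k^{-s},\qquad h_k=\rho_k^{1+(q-p)s/\alpha},\\
G_k=M_k^p\rho_k^\alpha(h_k^2+|x|^2)^{-\alpha/2},\qquad\sigma_k=M_k^{-1}\sigma[G_k],\qquad w_k(y)=M_k\rho_k\,w(y/\rho_k).
\end{gather*}
For each $G_k$ the function $\delta$ takes values in $[\delta_0,m]$, and
\begin{equation}\label{Gk}
|x|^j|D^j\sigma_k|\le C_j\frac{G_k}{M_k},\qquad G_k\le\min\Bigl\{M_k^q,\ W(x)\Bigl(\frac{\rho_k}{|x|}\Bigr)^{\alpha-ps}\Bigr\}.
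\end{equation}
In particular $\Gamma=\sum_kG_k$ is integrable on the unit ball. If $h_{k+1}<|x|\le h_k$, then $G_k\ge cM_k^q$, and $M_k^q\ge h_{k+1}^{-q'\tau}$ by \eqref{tau}. Also the $M_k$ grow at least geometrically. These facts give
\begin{equation}\label{Gamma}
|x|^{-\tau}\lesssim\Gamma^{1/q'},\qquad\sum_k|\sigma_k|\lesssim\sum_k\min\{M_k^{q-1},\Gamma/M_k\}\lesssim\Gamma^{1/q'}.
\end{equation}

To keep $N$ finite we reuse components periodically, as in Assouad's embedding \cite{As}. Fix a large integer $J$. For each residue class modulo $J$ take the map $\sum w_k$ with stress $\sum\sigma_k$, both sums running over that class. The total pairing of the stress at $x$ with the gradient at $y$ is $\Gamma_0(x)+\Theta_1(x,y)+\Theta_2(x,y)$, where, with all sums restricted to $l\equiv k \pmod J$,
\begin{gather*}
\Gamma_0=\sum_{l\le k}\langle\sigma_k(x),Dw_l(0)\rangle,\qquad\Theta_2=\sum_{l>k}\langle\sigma_k(x),Dw_l(y)\rangle,\\
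\Theta_1=\sum_{l\le k}\langle\sigma_k(x),Dw_l(y)-Dw_l(0)\rangle .
\end{gather*}
Because $Dw$ is even,
\begin{equation}\label{even}
|y|^j\bigl|D^j\bigl(Dw_l-Dw_l(0)\bigr)(y)\bigr|\lesssim M_l\min\{1,|y|^2/\rho_l^2\}\qquad(j=0,1,2).
\end{equation}
By \eqref{null} and Lemma \ref{prof}(i), the term $l=k$ in $\Gamma_0$ is at least $cG_k$, and that in $\Theta_1$ is at most $-cG_k\min\{1,|y|^2/\rho_k^2\}$. Since $\sum_{l\le k-J}M_l\le C2^{-sJ}M_k$, these terms dominate the others for large $J$. Hence
\[
\Gamma_0\ge c\Gamma,\qquad\Theta_1\le0 .
\]
We also require $(1+\varepsilon)^J(p-1)\ge q-1$. Then $\sum_{k\le l-J}G_k/M_k\lesssim M_{l-J}^{q-1}\le M_l^{p-1}$, so
\[
|\Theta_2(x,y)|\lesssim\sum_{\rho_l>|y|}M_l^p\lesssim W(y).
\]
For near pairs, each derivative of $\Theta=\Theta_1+\Theta_2$ in $(x,y)$ of order $j\le2$ is $O(W(x)|x|^{-j})$. For $\Theta_2$ this follows as in the last display. For $\Theta_1$ it follows from \eqref{Gk}, \eqref{even} and
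\[
\sum_k(\rho_k/|x|)^{\alpha-ps}\min\{1,|x|^2/\rho_k^2\}\le C ,
\]
which holds because $0<\alpha-ps<2$.

The matrix $DZ(x)$ is invertible. Define $\phi$ by $DZ(x)^T\phi(x)=D_y\Theta(x,x)$, so that $|\phi|+|x||D\phi|\lesssim|x|^{-(p-1)s}$. Then
\[
\Theta(x,y)-\Theta(x,x)-\phi(x)\cdot(Z(y)-Z(x))\le C\,\cR_p(Z(x),Z(y)).
\]
In view of \eqref{nearfar}, this is Taylor's formula for near pairs. For far pairs it follows from $\Theta(x,y)\le CW(y)$, $|\Theta(x,x)|\le CW(x)$ and Young's inequality.

Add a component with gradient $Z$ and proposed stress $\varsigma=A|Z|^{p-2}Z-\phi$, and let $f=AW/p$. For large $A$ we get $\cE\ge\cD_i$ and
\[
g=\Gamma_0+\Theta(x,x)+AW/p'-\phi\cdot Z\ge c\Gamma .
\]
Now extend everything independently of $x_i$ and complete $\varsigma$. The completed row is $O(r_i^{-(p-1)s-1})$. So \eqref{Gamma} gives $|\sigma|+r_i^{-\tau}\lesssim g^{1/q'}$, and \eqref{g} gives the second assertion.

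It remains to check \eqref{max}. For the last component it holds because $\varsigma\in\LL^{p'}$. For the others, $\alpha<m$ implies $\mathcal MG_k\le CG_k$ uniformly in $k$, and the estimates above give $\sum_{l\equiv k}M_k^{-1}G_k|Dw_l|\lesssim\Gamma+W$.
\end{proof}

\subsection*{The singularity at the origin}

Lemma \ref{line} leaves room for further stresses of size $r_i^{-\tau}$. We use it to create a stronger singularity where the axes meet.

\begin{lemma}\label{origin}
Let $A>0$, and let $P$ be a smooth vector field on $\overline B\setminus\{0\}$ with $|P|+|x||DP|\lesssim W_0/|x|$. There is a block that has $Z_0$ among the rows of $Du$ and satisfies $|\sigma|\lesssim\sum_{i=1}^3r_i^{-\tau}$ and
\[
\cE(x,y)\ge A\cD_0(x,y)+P(x)\cdot(y-x)\,1_{\{(x,y)\ \mathrm{near}\}} .
\]
\end{lemma}

\begin{proof}
Let $Y_i=r_i^\varepsilon Z_i$ and $\kappa=s/(s-\varepsilon)>1$, so that $|Y_i|^\kappa=r_i^{-s}$. Choose smooth functions $0\le\chi_i\le1$, homogeneous of degree $0$, with $\chi_i=1$ where $r_i\ge|x|/2$ and $\chi_i=0$ where $r_i\le|x|/4$. Since $|\pi_iz|^2+|\pi_jz|^2\ge|z|^2$ for $i\ne j$, at least two of the $\chi_i$ equal $1$ at each point. For the same reason $\mathbb A=\sum_i\chi_iDY_i^TDY_i\approx|x|^{2(\varepsilon-s-1)}I$, and
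\[
\Pi(x,y):=W_0(x)|x|^s\sum_{i=1}^3\chi_i(x)\,\cR_\kappa(Y_i(x),Y_i(y))\ge cW_0(x)\min\Bigl\{1,\frac{|x-y|^2}{|x|^2}\Bigr\}.
\]
Put $f=A_1W_0$ and $\phi_i=\chi_iDY_i\,\mathbb A^{-1}(Df-P)$. Then $\sum_iDY_i^T\phi_i=Df-P$. We shall realize the excess
\begin{equation}\label{E0}
\cE(x,y)=f(y)-f(x)-\sum_i\phi_i(x)\cdot(Y_i(y)-Y_i(x))+A_2\Pi(x,y).
\end{equation}
For near pairs Taylor's formula gives $\cE\ge P(x)\cdot(y-x)+(A_2-C)\Pi$. For far pairs we have $|\phi_i(x)||Y_i(y)-Y_i(x)|\lesssim W_0(x)+\Pi\lesssim\Pi$, so $\cE\ge A_1W_0(y)+(A_2-C)\Pi$. Here $C$ depends on $A_1$ but not on $A_2$. By \eqref{nearfar}, the required inequality follows on choosing first $A_1$ and then $A_2$ large.

Expanding $\cR_\kappa$, we can rewrite \eqref{E0} as
\[
f(y)-f(x)-\sum_i\Bigl(a_i(x)\cdot(Y_i(y)-Y_i(x))+b_i(x)\bigl(r_i(y)^{-s}-r_i(x)^{-s}\bigr)\Bigr),
\]
where $|a_i|+|x||Da_i|\lesssim|x|^{-\tau}$ and $|b_i|+|x||Db_i|\lesssim|x|^{\varepsilon-\tau}$. For each $i$ take a potential of $Y_i$, with proposed stress $a_i$. Take also the map $r_i^{-s}\pi_ix/(m-s)$, whose divergence is $r_i^{-s}$, with proposed stress $b_i\pi_i$. These maps are independent of $x_i$, and the completed rows are $O(r_i^{-\tau})$. Finally add a potential of $Z_0$ with stress zero. The excess is then \eqref{E0}. The terms in \eqref{max} are $O(W_0(|x|/r_i)^s)$, which is integrable because $ps+1<n$ and $s<m$.
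\end{proof}

For $p>2$, hypothesis (H2) couples the components, and one more block is needed. Fix $i\in\{1,2,3\}$ and let $\mathcal C_i(\lambda)=\{r_i\le\lambda|x_i|\}$. Choose $v_i>0$ smooth on $\R^n\setminus\{0\}$, homogeneous of degree $1-s_0\neq0$, and equal to $|x_i|^{1-s_0}$ on $\mathcal C_i(1)$. By Euler's identity $|Dv_i|\approx|Z_0|$. Put
\[
\Xi_i=(Z_i,Dv_i),\qquad\cD_i'(x,y)=\cR_p(\Xi_i(x),\Xi_i(y)).
\]

\begin{lemma}\label{couple}
Let $p>2$. There are a field $P_i$ as in Lemma \ref{origin} and a block with $Du=\Xi_i$, $|\sigma|\lesssim r_i^{-\tau}$ and
\[
\cE(x,y)\ge\tfrac12\cD_i'(x,y)-C\cD_0(x,y)-P_i(x)\cdot(y-x)\,1_{\{(x,y)\ \mathrm{near}\}} .
\]
\end{lemma}

\begin{proof}
Let $f=|\Xi_i|^p/p$ and $\omega=|\Xi_i|^{p-2}$. For the first row complete $\omega Z_i$. The result is $O(r_i^{-\tau})$, because $|D(\omega Z_i)|\lesssim r_i^{-(p-1)s-1}|x|^{-(p-2)/p}$.

For the second row let $\chi$ be a smooth cut--off function, homogeneous of degree $0$, equal to $1$ on $\mathcal C_i(\frac12)$ and supported in $\mathcal C_i(1)$. Put
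\[
U(x)=\chi(x)\,\pi_ix\int_0^1(\omega D_iv_i)(\lambda\pi_ix+x_ie_i)\,\lambda^{m-1}\,\mathrm d\lambda,\qquad\varsigma=(\dv U)e_i-D_iU .
\]
On $\mathcal C_i(1)$ the first factor in the integral is $O(\lambda^{-(p-2)s}\omega(x)|x|^{-s_0})$, and $(p-2)s<m$. Each derivative of this factor in $x$ costs at most $C/r_i$, uniformly in $\lambda$, because $Z_i$ is independent of $x_i$. Hence $|\varsigma|+r_i|D\varsigma|\lesssim|\Xi_i|^{p-1}\lesssim r_i^{-\tau}$. The row $\varsigma$ is solenoidal. Both $\varsigma$ and $\omega Z_i$ are in $\LL^{p'}$, so \eqref{max} holds. With $\vartheta=\varsigma-\omega Dv_i$,
\[
\cE(x,y)=\cD_i'(x,y)-\vartheta(x)\cdot(Dv_i(y)-Dv_i(x)).
\]
On $\mathcal C_i(\frac12)$ we have $\dv U=\omega D_iv_i$, so $\vartheta\perp e_i$ and $P_i:=D^2v_i\,\vartheta$ vanishes there.

If $x\notin\mathcal C_i(\frac12)$, then $|\vartheta|+|x||D\vartheta|\lesssim|Z_0|^{p-1}$. This gives the bounds on $P_i$, and the claim follows from Taylor's formula for near pairs and from Young's inequality for far pairs. If $x\in\mathcal C_i(\frac12)$ and $y\in\mathcal C_i(1)$, the last term in $\cE$ vanishes. If $x\in\mathcal C_i(\frac12)$ and $y\notin\mathcal C_i(1)$, then $|\Xi_i(y)|^p\lesssim W_0(y)\lesssim\cD_0$ and $|\Xi_i(x)|^p\lesssim\cD_i'+\cD_0$. In this case the last term has modulus at most $C|\Xi_i(x)|^{p-1}|Z_0(y)|\le\frac12\cD_i'+C\cD_0$.
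\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}: Conclusion]
Add the three blocks of Lemma \ref{line} and the block of Lemma \ref{origin}, with $A$ large. If $p\le2$, take $P=0$. If $p>2$, take $P=P_1+P_2+P_3$ and add the three blocks of Lemma \ref{couple} as well. The blocks other than those of Lemma \ref{line} have nonnegative total excess and stresses of size $O(\sum_ir_i^{-\tau})$. So the second inequality in \eqref{hyp} holds. All $Z_j$ are rows of $Du$. Hence $Du$ is injective, tends to infinity at $\Sigma$, and satisfies $|Du|\ge|x|^{-s_0}$, which is not in $\LL^r_{\loc}$. By Lemma \ref{real} it only remains to prove the first inequality in \eqref{hyp}.

We have $\cE\ge\sum_{j=0}^3\cD_j$. For $p\le2$ this suffices, by \eqref{V}, \eqref{lip} and $|Z_j|\le|Du|$.

For $p>2$ we also have $\cE\ge\frac12\sum_i\cD_i'$. Put
\[
\Lambda=\max_j|Z_j(x)|,\qquad\Delta_j=|Z_j(x)-Z_j(y)|,\qquad\Delta=\max_j\Delta_j .
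\]
By \eqref{lip} we must show $(\Lambda+\Delta)^{p-2}\Delta^2\lesssim\cE$. Since $\Delta^p\lesssim\cE$, we may assume $\Delta\le\nu^2\Lambda$, where $\nu>0$ is a small constant. Let $i\in\{1,2,3\}$ minimize $r_i(x)$. Then $|\Xi_i(x)|\approx\Lambda$, so
\begin{equation}\label{last}
\Lambda^{p-2}|\Xi_i(x)-\Xi_i(y)|^2\lesssim\cE .
\end{equation}
This controls $\Delta_i$. Let $j\in\{0,\dots,3\}\setminus\{i\}$, and note that $r_j(x)\ge|x|/2$.

Suppose first that $|Z_0(x)|\ge\nu\Lambda$. By \eqref{Z} the pair $(x,y)$ is near. Hence $\Delta_j\lesssim\Delta_0$, and $\Lambda^{p-2}\Delta_0^2\lesssim\cD_0$.

Suppose now that $|Z_0(x)|<\nu\Lambda$. Then $|Z_i|\ge\Lambda/2$ and $|Z_0|\le2\nu\Lambda$ at both $x$ and $y$. Since $s<s_0$, both points lie in $\mathcal C_i(\frac12)$. In that cone $|Z_j|+|x||DZ_j|\lesssim|Z_0|$. If $|y_i-x_i|\ge|x_i|/4$, it follows that
\[
\Delta_j\lesssim|Z_0(x)|+|Z_0(y)|\lesssim|Dv_i(x)-Dv_i(y)| .
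\]
Otherwise
\[
\Delta_j\lesssim|x|^{-s_0-1}\bigl(|y_i-x_i|+|\pi_i(y-x)|\bigr)\lesssim|Dv_i(x)-Dv_i(y)|+\Delta_i ,
\]
because $\Delta_i\le\nu^2|Z_i(x)|$ implies $\Delta_i\approx r_i(x)^{-s-1}|\pi_i(y-x)|$. In both cases \eqref{last} controls $\Delta_j$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

We use the regularization of Section \ref{sec3}. Neither \eqref{omega} nor \eqref{start} required (H2). Put
\[
R_j(x,y)=\cR_{F_j}(Du_j(x),D\tilde u_j(y))=F_j(D\tilde u_j(y))+F_j^*(\sigma_j(x))-\langle\sigma_j(x),D\tilde u_j(y)\rangle\ge0 .
\]
Then
\[
R_j(x,y)+R_j(y,x)=R_j(x,x)+R_j(y,y)+\langle\sigma_j(x)-\sigma_j(y),D\tilde u_j(x)-D\tilde u_j(y)\rangle .
\]
Take $x=y+h$, multiply by the cut--off function $\eta(y)$ from \eqref{start} with $v=\tilde u_j$, and integrate. Averaging over $|h|\le\rho$ gives
\[
\int_{B_{1/2}}\fint_{B(y,\rho)}R_j(x,y)\,\mathrm dx\,\mathrm dy\le C\rho^{1-m\gamma}+2\omega_j .
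\]
By \eqref{pq} and Young's inequality, $R_j(x,y)\ge\frac12F(D\tilde u_j(y))-C(1+|\sigma_j(x)|^{p'})$. Since $(\sigma_j)$ is locally bounded in $\LL^{q'}$, we have $|\sigma_j|^{q'}\le C\rho^{-n}$ on at least half of each ball $B(y,\rho)$. Letting $j\to\infty$ and using Fatou's lemma, we obtain
\[
\int_{B_{1/2}}\bigl(F(Du)-C\rho^{-np'/q'}\bigr)_+\le C\rho^{1-m\gamma}
\]
for all small $\rho$. Summation over dyadic $\rho$ shows that $F(Du)\in\LL^{1+\varepsilon}(B_{1/2})$ whenever $\varepsilon np'/q'<1-m\gamma$.\qed

\end{document}
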